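\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathrm E}
\newcommand{\rP}{\mathrm P}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\one}{\mathbf 1}
\newcommand{\um}{\underline m}
\newcommand{\ep}{\varepsilon}

\title{Eigenmatrices of a large sample covariance matrix\\ over arbitrary sets of directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
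\maketitle

\begin{abstract}
Let $S_n=\frac1nXX^*$, where $X$ is $p\times n$ with i.i.d.\ standardized entries of finite fourth moment and $p/n\to y>0$. Bai, Liu and Wong proved a functional central limit theorem for the bilinear forms $\bx_n(t_1)^*(S_n-z)^{-1}\bx_n(t_2)$ when the unit vectors $\bx_n(t)$ run over a sphere of fixed dimension. We determine all families of unit vectors, indexed by an arbitrary set, for which this theorem holds. Two conditions are together necessary and sufficient: the canonical Gaussian process of the family converges, and the entries of $X$ above $n^{1/4}$ act negligibly on the family. The second condition is redundant for all families if and only if $\rP(|X_{11}|>u)=O(u^{-8}\log^4u)$. It is redundant for all Lipschitz families on $[0,1]^d$ if and only if $\rP(|X_{11}|>u)=o(u^{-8d/(d+4)})$, so four moments suffice exactly when $d\le4$. Under eight moments, the largest normalized fluctuation over any set of unit vectors has the order of the Gaussian width of that set.
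\end{abstract}

\section{Introduction}

Let $X=(X_{ij})$ be a $p\times n$ matrix of i.i.d.\ variables with mean $0$ and variance $1$, and put
\[
S_n=\frac1nXX^*,\qquad y_n=\frac pn\to y\in(0,\infty).
\]
The empirical spectral distribution of $S_n$ tends to the Mar\v cenko--Pastur law $F_y$. When the fourth moment is finite, every neighborhood of the support $\mathcal S$ of $F_y$ contains the whole spectrum with probability tending to one [see Bai and Silverstein (2010), Chapter 5].

For Gaussian entries, the matrix of eigenvectors of $S_n$ is Haar distributed. To test how much of this survives for other entries, one compares the fluctuations of $\bx^*f(S_n)\by$, for nonrandom $\bx$ and $\by$, with those of the Gaussian model. Silverstein (1990, 2020) obtained Brownian bridge limits for symmetric entries and vectors with coordinates $\pm p^{-1/2}$. Bai, Miao and Pan (2007) treated one arbitrary unit vector and analytic $f$; see also Pan and Zhou (2008). Bai, Liu and Wong (2011) let the vectors vary. Assuming a Gaussian fourth moment, they proved weak convergence of the process indexed by pairs of vectors in the unit sphere of a subspace of fixed dimension.

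Later work has enlarged the class of models and of test functions. Yang (2020) proved joint central limit theorems for finitely many vectors, with general population covariance and fourth cumulants, on global and local scales, under $8+\ep$ moments. Li, Li and Wang (2026) treat finitely many weighted resolvent traces. Stark and D\"ornemann (2026) obtain the rate $n^{-1/2}$ for a given pair of vectors under four moments. The isotropic and anisotropic local laws [Bloemendal et al.\ (2014), Knowles and Yin (2017), Ma and Misiakiewicz (2026)] control polynomially many vectors at once, up to a factor $n^\ep$. None of these results decides for which infinite families of vectors the central limit theorem holds uniformly.

In this paper we answer that question, assuming only a finite fourth moment. For $S_n$ itself, bounds in terms of Gaussian width are well known for subgaussian entries [Mendelson, Pajor and Tomczak-Jaegermann (2007)], and Mendelson and Paouris (2012) developed chaining for heavy tails. Our process is nonlinear in $S_n$ and is not a sum of independent terms.

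The proof has three main parts. We show that for entries bounded by $n^{1/4}$, the bilinear forms of the resolvent, less an explicit diagonal term, are subgaussian on one event that does not depend on the vectors. We then show that the larger entries contribute an explicit quadratic form. Finally, analytic continuation and decoupling give a lower bound by the Gaussian width. Two devices are borrowed: splitting a vector into a peaked and a flat part, as in Mendelson and Paouris (2012), and resampling to make the large entries independent of the small ones, as in Lee and Yin (2014).

\section{Main results}

Throughout, $\E|X_{11}|^4<\infty$. Either the entries and the test vectors are real (the \emph{real case}), or $\E X_{11}^2=0$ (the \emph{complex case}). The fourth cumulant $\kappa=\E|X_{11}|^4-2-|\E X_{11}^2|^2$ is arbitrary. Define
\[
Y_n(\bx,\by,f)=\sqrt p\Big(\bx^*f(S_n)\by-\bx^*\by\int f\,dF_{y_n}\Big),
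\qquad
\ell(f)=\frac1{\sqrt y}\int(\lambda-1)f(\lambda)\,dF_y(\lambda).
\]
We write $z$ in place of $f$ when $f(\lambda)=(\lambda-z)^{-1}$. Fix an infinite compact set $D\subset\C\setminus\mathcal S$. On the event that the spectrum meets $D$, whose probability tends to $0$, we set $Y_n(\cdot,\cdot,z)=0$.

For a bounded set $K\subset\C^p$ and a standard complex Gaussian vector $\bg$, the Gaussian width and the radius of $K$ are
\[
w(K)=\E\sup_{\bx\in K}|\bg^*\bx|,\qquad r(K)=\sup_{\bx\in K}\|\bx\|\le2w(K).
\]

Let $T$ be any nonempty set. A \emph{family} is a collection of nonrandom unit $p$-vectors $\bx_n(t)$, $t\in T$, for which the pointwise limits
\[
\vartheta(t_1,t_2)=\lim\bx_n(t_1)^*\bx_n(t_2),\qquad
\varpi(t_1,\dots,t_4)=\lim\kappa\sum_i\overline{x_{ni}(t_1)}\,x_{ni}(t_2)\,\overline{x_{ni}(t_3)}\,x_{ni}(t_4)
\]
exist. The second requirement is empty if $\kappa=0$. We abbreviate $Y_n(\bx_n(t_1),\bx_n(t_2),f)$ to $Y_n(t_1,t_2,f)$, put $\rho(s,t)=\lim\|\bx_n(s)-\bx_n(t)\|$, and set
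\[
K_n=\{\bx_n(t):t\in T\},\qquad K_{n,\delta}=\{\bx_n(s)-\bx_n(t):\rho(s,t)\le\delta\}.
\]
Let $L$ be the matrix with entries $X_{ij}I(|X_{ij}|>n^{1/4})$. Our two conditions are as follows.
\begin{itemize}
\item[(G)] $(T,\rho)$ is totally bounded and $\lim_{\delta\downarrow0}\limsup_nw(K_{n,\delta})=0$.
\item[(L)] $n^{-1/4}\sup_{t\in T}\|L^*\bx_n(t)\|\to0$ in probability.
\end{itemize}
Weak convergence always means convergence to a tight limit in a space $\ell^\infty$ of bounded functions [van der Vaart and Wellner (1996), Section 1.5]. Condition (G) is the usual criterion for weak convergence of the Gaussian processes $\bg^*\bx_n(t)$.

\begin{theorem}\label{t1}
For any family, $Y_n(t_1,t_2,z)$ converges weakly in $\ell^\infty(T\times T\times D)$ if and only if {\rm(G)} and {\rm(L)} hold. In that case the convergence is joint with that of $Y_n(\cdot,\cdot,f)$ in $\ell^\infty(T\times T)$, for any finitely many functions $f$ that are $C^\infty$ near $\mathcal S$. The limit $Y$ is centered Gaussian, satisfies $\overline{Y(t_1,t_2,f)}=Y(t_2,t_1,\bar f)$, and
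\begin{equation}\label{cov}
\begin{split}
\E Y(t_1,t_2,f_1)Y(t_3,t_4,f_2)={}&\Theta\Big(\int f_1f_2\,dF_y-\int f_1\,dF_y\int f_2\,dF_y\Big)\\
&+\varpi(t_1,\dots,t_4)\,\ell(f_1)\ell(f_2).
\end{split}
\end{equation}
Here $\Theta=\vartheta(t_1,t_4)\vartheta(t_3,t_2)$ in the complex case. In the real case, $\vartheta(t_1,t_3)\vartheta(t_4,t_2)$ is added to $\Theta$.
\end{theorem}

\begin{remark}
If the vectors span a subspace of fixed dimension, (L) follows by applying \eqref{point} below to a basis. Thus Theorem \ref{t1} contains the convergence statements of Bai, Liu and Wong (2011). For $\kappa=0$, \eqref{cov} agrees with their Corollary 2. The closed form of $W$ printed in their Theorem 1 should be multiplied by $(1-\sigma_1m(\sigma_1))(1-\sigma_2m(\sigma_2))$, in their notation. The fourth-cumulant term also appears in Yang (2020). What is new here is the characterization of the families.
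\end{remark}

For sets too large to satisfy (G), we can still find the size of the process.

\begin{theorem}\label{t2}
Let $K,K'$ be nonempty bounded nonrandom sets of $p$-vectors, depending on $n$ in any way, and let
\[
M_n(K,K')=\sup\{|Y_n(\bx,\by,z)|:\bx\in K,\ \by\in K',\ z\in D\}.
\]
{\rm(a)} If $K$ consists of unit vectors, then $M_n(K,K)/w(K)$ does not tend to $0$ in probability along any subsequence.

\noindent{\rm(b)} If $\E|X_{11}|^8<\infty$, then
\begin{equation}\label{chevet}
M_n(K,K')=O_P\big(w(K)r(K')+r(K)w(K')\big).
\end{equation}
The exponent $8$ cannot be lowered.
\end{theorem}

For example, under eight moments, the compression of $(S_n-z)^{-1}-\int(\lambda-z)^{-1}dF_{y_n}$ to a subspace of any dimension $k_n\le p$ has norm of exact order $\sqrt{k_n/n}$, after taking the supremum over $D$.

The next two results say exactly when (L) can be dropped.

\begin{corollary}\label{c1}
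The process $Y_n$ converges weakly for every family satisfying {\rm(G)} if and only if $\rP(|X_{11}|>u)=O(u^{-8}\log^4u)$ as $u\to\infty$.
\end{corollary}

\begin{corollary}\label{c2}
Let $T=[0,1]^d$. The process $Y_n$ converges weakly for every family whose maps $t\mapsto\bx_n(t)$ are Lipschitz uniformly in $n$ if and only if
\begin{equation}\label{tail}
\rP(|X_{11}|>u)=o(u^{-8d/(d+4)}).
\end{equation}
\end{corollary}

\begin{remark}
Bai, Liu and Wong (2011) suggest that their sphere could be replaced by a general Lipschitz family. For $d\le4$, \eqref{tail} follows from the finite fourth moment, so the suggestion is correct. For every $d\ge5$ it fails for some laws whose first four moments are Gaussian.
\end{remark}

\section{The proof of Theorem \ref{t1}}

We first prove finite-dimensional convergence and tightness for a truncated matrix. We then restore the large entries and prove the two implications. Auxiliary lemmas are in the Appendix.

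We write $\|\cdot\|$ for Euclidean and operator norms, $|\cdot|_q$ for the $\ell^q$ norm, $\|\cdot\|_{\psi_2}$ and $\|\cdot\|_{\psi_1}$ for the subgaussian and subexponential norms, and $\one$ for a vector of ones. For a seminorm $N$, put $N(K)=\sup_KN$.

Let $\zeta$ be a nonreal number in a fixed bounded set, and let $\eta=|\Im\zeta|$. Constants $C_0,c_0$ do not depend on $n$, $\zeta$ or the vectors. \emph{The symbols $C$ and $1/c$ denote quantities bounded by $C_0\eta^{-k}$ for an absolute constant $k$.} Where no $\zeta$ occurs, they are ordinary constants.

Call a $p\times n$ matrix $A=(a_{ij})$ a \emph{$B$-matrix} if its entries are i.i.d.\ and centered, with
\[
\E|a_{11}|^2\le1,\qquad \E|a_{11}|^4\le C_0,\qquad |a_{11}|\le B,
\]
where $2\le B\le C_0n^{1/4}$. Call it \emph{standard} if also $\E|a_{11}|^2=1$ and $B\le n^{1/4}$. Put
\[
\widehat A=\begin{pmatrix}0&A\\A^*&0\end{pmatrix},\qquad
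G=(n^{-1/2}\widehat A-\zeta)^{-1}=\begin{pmatrix}R&*\\Q&\underline R\end{pmatrix}.
\]
Then $\|G\|\le1/\eta$, $G(\zeta)^*=G(\bar\zeta)$ and $R=\phi_\zeta(AA^*/n)$, where $\phi_\zeta(\lambda)=\zeta/(\lambda-\zeta^2)$. Vectors in $\C^p$ are padded with zeros when necessary.

Let $\ba_j$ be the $j$th column of $A$, let $R_j$ be $R$ with this column set to zero, and put
\[
g_j=-(\zeta+n^{-1}\ba_j^*R_j\ba_j)^{-1},\qquad \tilde g_j=-(\zeta+n^{-1}\tr R_j)^{-1}.
\]
Both are bounded by $1/\eta$. The rank-one inversion formula gives
\begin{equation}\label{rank}
\begin{gathered}
R=R_j+n^{-1}g_jR_j\ba_j\ba_j^*R_j,\qquad (Q\by)_j=-n^{-1/2}g_j\ba_j^*R_j\by,\\
\zeta R+I=-n^{-1}\sum_jg_j\ba_j\ba_j^*R_j.
\end{gathered}
\end{equation}
With $\E_j=\E(\cdot\mid\ba_1,\dots,\ba_j)$ and $\omega_j=\bx^*R_j\ba_j\ba_j^*R_j\by$, it follows that
\begin{equation}\label{mart}
Z(\bx,\by):=\sqrt n\,\bx^*(R-\E R)\by=n^{-1/2}\sum_j(\E_j-\E_{j-1})g_j\omega_j.
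\end{equation}
For a perturbed matrix $A+\Delta$, the resolvent identity gives
\begin{equation}\label{pert}
\begin{split}
\sqrt n\,\bx^*(R^{A+\Delta}-R)\by={}&-\bx^*R\Delta Q\by-\overline{\by^*R(\bar\zeta)\Delta Q(\bar\zeta)\bx}\\
&+n^{-1/2}(\widehat\Delta G^*\bx)^*G^{A+\Delta}\widehat\Delta G\by.
\end{split}
\end{equation}
The two linear terms have the same form, so we shall only estimate the first.

Let $m=\int\phi_\zeta\,dF_{y_n}$. The Mar\v cenko--Pastur equation reads
\begin{equation}\label{mp}
m=-(\zeta+\um)^{-1},\qquad \um=-(\zeta+y_nm)^{-1},
\end{equation}
and $m,\um$ lie in the same half-plane as $\zeta$. Put $\gamma=m^2\um$, and let $\ell_n$ be $\ell$ with $y_n$ in place of $y$. By \eqref{mp},
\[
\ell_n(\phi_\zeta)=y_n^{-1/2}\big(\zeta+(\zeta^2-1)m\big)=\sqrt{y_n}\,\gamma.
\]

For smooth $f$ supported in a fixed compact set, apply the Helffer--Sj\"ostrand formula [Davies (1995), Section 2.2] to $u\mapsto f(u^2)$ and average over $u=\pm\sqrt\lambda$. For each $k\ge1$ this gives
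\begin{equation}\label{hs}
f(\lambda)=\int\Psi_f(\zeta)\phi_\zeta(\lambda)\,d^2\zeta\quad(\lambda\ge0),\qquad
|\Psi_f(\zeta)|\le C_k\|f\|_{C^{k+1}}\eta^k,
\end{equation}
with $\Psi_f$ supported in a fixed bounded set. This is why powers of $1/\eta$ in our bounds are harmless.

We now define the truncation. Choose $\ep_n\to0$ so slowly that $\ep_nn^{1/4}\to\infty$ and
\[
\ep_n^{-4}\E|X_{11}|^4I(|X_{11}|>\ep_nn^{1/4})\to0.
\]
Let $\chi_{ij}=I(|X_{ij}|>\ep_nn^{1/4})$ and $V=\chi\circ X$, the entrywise product. Then
\begin{equation}\label{vmom}
\E\chi_{11}=o(n^{-1}),\qquad \E|V_{11}|^k=o(n^{k/4-1}),\quad 1\le k\le4.
\end{equation}
Form $\widetilde X$ from $X$ by replacing each entry with $\chi_{ij}=1$ by an independent sample from the law of $X_{11}$ given $\chi_{11}=0$. Then $\widetilde X$ is independent of $V$. Its entries are i.i.d., with mean $\nu=o(n^{-3/4})$ and standard deviation $\varsigma=1+o(n^{-1/2})$. The \emph{truncated matrix}
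\begin{equation}\label{trunc}
A=(\widetilde X-\nu\one\one^*)/\varsigma
\end{equation}
is standard, with $B=2\ep_nn^{1/4}$. Let $Y_n^A$ be $Y_n$ with $A$ in place of $X$. Finally, put
\[
\Lambda(\bx)=n^{-1/4}\|V^*\bx\|,\qquad\Lambda_0(\bx)=n^{-1/4}\|L^*\bx\|.
\]
By \eqref{vmom}, uniformly in unit vectors $\bx$,
\begin{equation}\label{point}
\E\Lambda(\bx)^2+\E\Lambda_0(\bx)^2\le2\sqrt n\big(\E|V_{11}|^2+p(\E|V_{11}|)^2\big)\to0.
\end{equation}

\subsection{Finite-dimensional convergence}

This subsection and the next follow the martingale method of Bai, Miao and Pan (2007).

\begin{proposition}\label{p1}
Let $A$ be the truncated matrix. Take finitely many bounded sequences of vectors for which the limits $\vartheta$ and $\varpi$ exist. For $\bx,\by$ among them and finitely many $f\in C_c^\infty(\mathbb R)$, the variables $Y_n^A(\bx,\by,f)$ converge jointly to centered Gaussian variables with covariance \eqref{cov}.
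\end{proposition}

By Lemma \ref{basic} and Cauchy's formula, $Y_n^A(\bx,\by,\phi_\zeta)$ and its $\zeta$-derivative have $L^2$ norm at most $C$. The integral coming from \eqref{hs} can therefore be approximated in $L^2$ by finite sums, uniformly in $n$. So it is enough to treat $f=\phi_\zeta$ for fixed values of $\zeta$.

By Lemma \ref{basic}(c), $Y_n^A(\bx,\by,\phi_\zeta)=\sqrt{y_n}Z(\bx,\by)+o(1)$. The same lemma gives $\|\omega_j\|_{L^4}\le CB$ and $\|g_j-\um\|_{L^4}\le Cn^{-1/2}\log n$. By orthogonality of martingale differences, we may replace $g_j$ by $\um$ in \eqref{mart}:
\[
Z(\bx,\by)=\frac{\um}{\sqrt n}\sum_j(\ba_j^*M_j\ba_j-\tr M_j)+o_P(1),\qquad M_j=\E_{j-1}R_j\by\bx^*R_j.
\]
The fourth moments of the summands add up to at most $CB^4/n\to0$. By the martingale central limit theorem, it remains to find the limits of the conditional covariances. Conjugation replaces $(\bx,\by,\zeta)$ by $(\by,\bx,\bar\zeta)$, so bilinear covariances suffice.

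\subsection{Asymptotic covariances}

Primes refer to a second triple $(\bx',\by',\zeta')$. For nonrandom matrices $M,M'$ and a column $\ba$,
\begin{equation}\label{qf}
\begin{split}
\E(\ba^*M\ba-\tr M)(\ba^*M'\ba-\tr M')={}&\tr MM'+|\E a_{11}^2|^2\tr M(M')^{T}\\
&+\kappa_n\sum_iM_{ii}M'_{ii},
\end{split}
\end{equation}
where $\kappa_n\to\kappa$ is the fourth cumulant of $a_{11}$. With $\bu=R_j^*\bx$ and $\bv=R_j\by$,
\begin{equation}\label{diag}
\sum_i|\bar u_iv_i-m^2\bar x_iy_i|^2\le C\big(|\bu-\bar m\bx|_\infty^2+|\bv-m\by|_\infty^2\big).
\end{equation}
By Lemma \ref{basic}(c), the last term of \eqref{qf} for $M_j,M_j'$ is therefore $(mm')^2\varpi+o(1)$ in $L^1$, uniformly in $j$.

For the first term, let $\breve A$ share its first $j-1$ columns with $A$ and have independent copies as its other columns. Here $1\le j\le n+1$. Let $\breve R$ be its block $R$ at $\zeta'$, and put $\Gamma=\bx^*R\breve R\by'$. Expand both factors by \eqref{rank}. The quantity $n^{-1}g_k\breve g_k\ba_k^*R_k\breve R_k\breve\ba_k$ is a row of $Q$ times a column of a block of $\breve G$, so it is bounded by $C$. Hence
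\[
\|\Gamma-\bx^*R_k\breve R_k\by'\|_{L^2}\le C/n\qquad(1\le k\le n).
\]
The Efron--Stein inequality gives $\operatorname{Var}\Gamma\le C/n$. By averaging, the same bound holds for $p^{-1}\tr R\breve R$, whose mean we call $\Gamma_0$.

Multiply the last identity in \eqref{rank} by $\breve R$, and expand $\breve R$ in its $k$th column in the $k$th summand. For $k\ge j$ the rank-one correction is negligible. For $k<j$ it contributes
\[
\E\,g_k\breve g_k(\bx^*\ba_k)(n^{-1}\ba_k^*R_k\breve R_k\ba_k)(\ba_k^*\breve R_k\by')
=y_n\um\,\um'\,\Gamma_0\,m'\,\bx^*\by'+o(1).
\]
With $s=(j-1)/n$, \eqref{mp} now yields, uniformly in $j$,
\[
\E\Gamma=mm'\,\bx^*\by'\,(1+sy_n\um\,\um'\,\Gamma_0)+o(1).
\]
Put $\alpha=y_nmm'\um\,\um'$. Taking imaginary parts in \eqref{mp} gives $y_n|m\um|^2<1$, and the same holds in the limit. So $|\alpha|$ stays below a constant less than $1$. Averaging over $\bx=\by'=\be_i$, we find
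\[
\Gamma_0=\frac{mm'}{1-s\alpha}+o(1),\qquad \E\Gamma=\frac{mm'\,\bx^*\by'}{1-s\alpha}+o(1).
\]
Consequently, in $L^1$,
\[
\tr M_jM_j'=\E_{j-1}(\bx^*R_j\breve R_j\by')({\bx'}^*\breve R_jR_j\by)
=\frac{(mm')^2(\bx^*\by')({\bx'}^*\by)}{(1-s\alpha)^2}+o(1).
\]
The middle term of \eqref{qf} tends to $0$ in the complex case. In the real case it equals the first term with $\bx'$ and $\by'$ exchanged. Summing over $j$, the conditional covariance for $Y_n^A$ is
\[
mm'\alpha\Big(\frac{\Theta}{1-\alpha}+\varpi\Big)+o_P(1).
\]
The case $s=1$ shows that $\int\phi_\zeta\phi_{\zeta'}\,dF_y=\lim mm'/(1-\alpha)$. Also $\ell_n(\phi_\zeta)\ell_n(\phi_{\zeta'})=mm'\alpha$. This gives \eqref{cov} and proves Proposition \ref{p1}.

\subsection{Tightness}

\begin{proposition}\label{p2}
For every standard matrix $A$ and all bounded $K,K'\subset\C^p$,
\[
\Big\|\sup_{\bx\in K,\,\by\in K'}\sqrt n\,|\bx^*(R-m)\by|\Big\|_{L^2}\le Cw(K)w(K').
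\]
If $\E|a_{11}|^8\le C_0$, the right-hand side can be replaced by $C(w(K)r(K')+r(K)w(K'))$.
\end{proposition}

\begin{proof}
Put
\[
W_i=n^{-1/2}\sum_j(|a_{ij}|^2-1),\qquad Z^\circ(\bx,\by)=Z(\bx,\by)-\gamma\sum_i\bar x_iy_iW_i.
\]
Bernstein's inequality gives $\|W_i\|_{\psi_1}\le C_0$. We shall construct an event $\Omega$ with $\rP(\Omega^c)\le n^{-10}$ such that, for all unit vectors $\bx,\by$ and all $t>0$,
\begin{equation}\label{subg}
\rP(|Z^\circ(\bx,\by)|>t,\ \Omega)\le Ce^{-ct^2}.
\end{equation}

\emph{Step 1: small $t$.} Let $\bu=R_j^*\bx$, $\bv=R_j\by$ and $c_{ij}=g_j\bar u_iv_i-\gamma\bar x_iy_i$. By \eqref{mart}, $Z^\circ$ is the sum of the martingale differences
\[
Z_j=n^{-1/2}(\E_j-\E_{j-1})\Big(g_j\omega_j^\circ+\sum_ic_{ij}+\beta_j\Big),\qquad
\beta_j=\sum_ic_{ij}(|a_{ij}|^2-1),
\]
where $\omega_j^\circ=\sum_{i\ne k}\bar u_ia_{ij}\bar a_{kj}v_k$. We have $\sum_i|c_{ij}|\le C$ and $|\beta_j|\le C\sqrt n$. For real $\tau$ with $|\tau|\le c\log n$, we thus have $e^{3|\tau\beta_j|/\sqrt n}\le n^{1/4}$. Inequality \eqref{mgf} and Lemma \ref{basic}(a), with $B=n^{1/4}$, give
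\begin{equation}\label{super}
\E_{j-1}e^{\tau\Re Z_j}\le\exp\big\{C\tau^2n^{-1}(1+n^{1/4}\E_{j-1}|\beta_j|^2)\big\},
\end{equation}
and likewise for $\Im Z_j$.

Write $c_{ij}=g_j(\bar u_iv_i-m^2\bar x_iy_i)+(g_j-\um)m^2\bar x_iy_i$, and let $\E^{(j)}$ integrate over $\ba_j$ only. For the first part use \eqref{diag}. For the second use the Cauchy--Schwarz inequality, together with
\[
\E^{(j)}|g_j-\tilde g_j|^4\le Cn^{-2},\qquad \E\Big|\sum_i\bar x_iy_i(|a_{ij}|^2-1)\Big|^4\le Cn.
\]
This yields
\[
\E^{(j)}|\beta_j|^2\le C\big(|\bu-\bar m\bx|_\infty^2+|\bv-m\by|_\infty^2+n^{-1/2}+\sqrt n\,|\tilde g_j-\um|^2\big).
\]
For $q=n^{1/8}$, Lemma \ref{basic}(c) bounds the $L^q$ norm of the right-hand side by $Cn^{-1/4}$. Hence $\sum_j\E_{j-1}|\beta_j|^2\le Cn^{3/4}$ outside an event of probability $e^{-q}$. The exponential supermartingale given by \eqref{super} then shows that
\[
\rP(|Z^\circ|>t)\le4e^{-c\min(t^2,\,t\log n)}+e^{-n^{1/8}}.
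\]
This proves \eqref{subg} in any range $t\le C\log n$, whatever $\Omega$ is.

\emph{Step 2: the event $\Omega$.} Let $q$ be a power of $2$ in $[\log^2n,n]$, and put $b=(n/q)^{1/4}$. We truncate at level $b$ by conditional expectation. With independent uniform variables $\upsilon_{ij}$ on $[0,1]$, let
\[
\mathcal E_{ij}=\{|a_{ij}|>b\}\cup\{\upsilon_{ij}\le b^{-4}\},\qquad\text{so that}\quad b^{-4}\le\rP(\mathcal E_{ij})\le C_0b^{-4}.
\]
Set $a'_{ij}=a_{ij}$ off $\mathcal E_{ij}$, and $a'_{ij}=\E(a_{ij}\mid\mathcal E_{ij})$ on $\mathcal E_{ij}$. By H\"older's and Jensen's inequalities, $A'$ is a $C_0b$-matrix. Let $\mathcal G$ be generated by all $a'_{ij}$ and $\mathcal E_{ij}$. Given $\mathcal G$, the entries of $\Delta=A-A'$ are independent and centered. Moreover,
\[
|\Delta_{ij}|\le2n^{1/4},\qquad \E|\Delta_{ij}|^2\le C_0b^{-2},\qquad n/b^2=\sqrt{nq}\ge\sqrt n\log n.
\]
By \eqref{norm} and Bernstein's inequality, $\E\|\Delta\|^2\le C_0n/b^2$, and with probability at least $1-n^{-11}$,
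\begin{equation}\label{good}
\|\Delta\|^2+\max_i\sum_j\E(|\Delta_{ij}|^2\mid\mathcal G)\le C_0n/b^2.
\end{equation}
Let $\Omega$ be the event that \eqref{good} holds for all these $q$ and that $\max_i|W_i|\le C_0\log n$.

\emph{Step 3: large $t$.} We claim that for each such $q$,
\begin{equation}\label{level}
\rP(|Z|>C\sqrt q,\ \Omega)\le C_0e^{-q}.
\end{equation}
Apply \eqref{pert} to $A=A'+\Delta$; primes now refer to $A'$. On $\Omega$ the quadratic term is at most $Cn^{-1/2}\|\Delta\|^2\le C\sqrt q$. The linear terms have mean zero, so also $\sqrt n\|\E R-\E R'\|\le C\sqrt q$. Since $\sqrt n/b^2=\sqrt q$, Lemma \ref{basic}(b) gives $|Z'|\le C\sqrt q$ outside an event of probability $4e^{-q}$.

It remains to bound $\bx^*R'\Delta Q'\by$. Write $Q'\by=\bv'+\bv''$, where $\bv''$ is the nearest point of the convex set $\{\bv:|\bv|_\infty\le b/\sqrt n\}$. Since $\E|(Q'\by)_j|^4\le Cn^{-2}$, we have $\E\|\bv'\|^2\le Cb^{-2}$. By Lemma \ref{convex}, outside an event of probability $e^{-q}$,
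\[
\|\bv'\|\le C/b+Cb\sqrt{q/n}\le C/b.
\]
Then $|\bx^*R'\Delta\bv'|\le C\sqrt n/b^2=C\sqrt q$ on $\Omega$.

Next, $\bx^*R'\Delta\bv''=\sum\xi_{ij}$, where the variables $\xi_{ij}=(\bx^*R')_i\Delta_{ij}v''_j$ are independent and centered given $\mathcal G$. By \eqref{good} and the bound on $|\bv''|_\infty$,
\[
\sum_{i,j}\big(|\xi_{ij}|^2+\E(|\xi_{ij}|^2\mid\mathcal G)\big)\le C\quad\text{on }\Omega.
\]
Every centered real variable $\xi$ satisfies $\E\exp(\xi-\xi^2/2-\E\xi^2/2)\le1$, because $e^{u-u^2/2}\le1+u+u^2/2$. Apply this conditionally to multiples of $\Re\xi_{ij}$ and $\Im\xi_{ij}$. We get $\rP(|\sum\xi_{ij}|>t,\Omega)\le4e^{-ct^2}$, and \eqref{level} follows.

On $\Omega$ we have $|Z-Z^\circ|\le C\log n$, and always $|Z|\le C\sqrt n$. So \eqref{level} gives \eqref{subg} for $t\ge C\log n$.

\emph{Step 4: suprema.} By \eqref{subg} and Lemma \ref{chain}(c), the supremum of $I_\Omega|Z^\circ|$ over $K\times K'$ has $L^2$ norm at most $C(w(K)r(K')+r(K)w(K'))$. The bias $\E R-m$ and the event $\Omega^c$ contribute at most $Cr(K)r(K')$. For the diagonal term,
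\[
\Big|\sum_i\bar x_iy_iW_i\Big|\le N(\bx)N(\by),\qquad N(\bx)=\Big(\sum_i|x_i|^2|W_i|\Big)^{1/2}.
\]
Since $\|N(\bx)\|_{\psi_2}\le C_0\|\bx\|$, Lemma \ref{chain}(b) proves the first assertion.

If $\E|a_{11}|^8\le C_0$, then \eqref{mgf}, \eqref{psi} and the Cauchy--Schwarz inequality give $\E e^{\tau W_i}\le e^{C_0\tau^2}$ for $|\tau|\le c_0\log n$. Hence $\|I_\Omega W_i\|_{\psi_2}\le C_0$. So \eqref{subg} holds for $Z$ itself, and the second assertion follows.
\end{proof}

\subsection{The contribution of the large entries}

Let $A$ again be the truncated matrix \eqref{trunc}, and put $\bar w(K)=w(K)+\Lambda(K)$.

\begin{proposition}\label{p3}
There are numbers $\delta_n\to0$ and events $\Omega_n$ with $\rP(\Omega_n)\to1$ such that, for all $\zeta$ and all bounded $K,K'$ of positive width,
\[
\E\,\frac{I_{\Omega_n}}{\bar w(K)\bar w(K')}\sup_{\bx\in K,\,\by\in K'}
\Big|\sqrt n\,\bx^*(R^X-R)\by-\frac{\gamma}{\sqrt n}\bx^*VV^*\by\Big|\le C\delta_n.
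\]
\end{proposition}

\begin{proof}
\emph{Step 1: preparation.} Let $\mathsf d_i$ and $\mathsf d'_j$ be the row and column sums of $\chi$. For a matrix $M$ vanishing where $\chi$ does, put
\[
[M]^4=\sum_{i,j}(\mathsf d_i+\mathsf d'_j)^3|M_{ij}|^4.
\]
Repeated use of the Cauchy--Schwarz inequality gives
\begin{equation}\label{42}
\|M\bv\|^2\le\sum_{i,j}\mathsf d_i|M_{ij}|^2|v_j|^2
\le\Big(\sum_{i,j}\mathsf d'_j\mathsf d_i^2|M_{ij}|^4\Big)^{1/2}|\bv|_4^2\le[M]^2|\bv|_4^2,
\end{equation}
and similarly for $M^*$. In particular, $\|M\|\le[M]$.

The sum $\mathsf d_i+\mathsf d'_j$ is at most $2$ plus a binomial variable of mean $o(1)$ that is independent of the $(i,j)$ entries. So \eqref{vmom} gives
\[
\E[V]^4=o(n^2),\qquad\E[\chi\circ\widetilde X]^4=o(n),\qquad\E\|V^*\one\|^2=o(n^{3/2}).
\]
Also $\|A\|=O_P(\sqrt n)$ by \eqref{norm}. We can thus choose $\delta=\delta_n\ge\ep_n$, tending to $0$, such that $|\nu|\le\delta n^{-3/4}$ and the events
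\begin{align*}
\Omega'&=\{[V]\le\delta\sqrt n,\ \|V^*\one\|\le\delta n^{3/4}\},\\
\Omega_n&=\Omega'\cap\{[\chi\circ\widetilde X]\le\delta n^{1/4},\ |\varsigma-1|\,\|A\|\le\delta\}
\end{align*}
have probability tending to one. Write
\[
\Delta=X-A=V+U,\qquad U=(\varsigma-1)A+\nu\one\one^*-\chi\circ\widetilde X.
\]
On $\Omega_n$, $\|U\|\le C_0\delta n^{1/4}$ and $\|\Delta\|\le C_0\delta\sqrt n$.

Let $N(\by)$ be the sum of the values at $\zeta$ and at $\bar\zeta$ of
\[
\|\by\|+n^{1/4}|G\by-m\by|_4+n^{-1/4}|\one^*Q\by|.
\]
For nonrandom unit vectors $\bv\in\C^n$ and $\by\in\C^p$, Lemmas \ref{basic}(c) and \ref{convex} give
\begin{equation}\label{qvar}
\E|\bv^*Q\by|^2\le Cn^{-1/2},\qquad \|N(\by)\|_{\psi_2}\le C.
\end{equation}
By Lemma \ref{chain}(b), $\|N(K)\|_{L^2}\le Cw(K)$. It is therefore permissible to discard errors bounded by
\begin{equation}\label{err}
C\delta\,(\Lambda(\bx)+N(\bx))(\Lambda(\by)+N(\by)).
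\end{equation}
By \eqref{42}, on $\Omega_n$,
\begin{equation}\label{three}
\begin{gathered}
\|\widehat\Delta G\by-m\widehat V\by\|\le C\delta n^{1/4}N(\by),\qquad \|UQ\by\|\le C\delta N(\by),\\
\|V^*R^*\bx\|\le Cn^{1/4}(\Lambda(\bx)+N(\bx)).
\end{gathered}
\end{equation}

\emph{Step 2: the quadratic term of \eqref{pert}.} On $\Omega_n$, $\|G^X-G\|\le C\delta$. By \eqref{three}, this term equals
\[
n^{-1/2}m^2(V^*\bx)^*\underline R\,V^*\by
\]
up to an error \eqref{err}. Now $\sqrt{y_n}\,\underline R$ is the block $R$ for the standard $n\times p$ matrix $A^*$ at $\zeta/\sqrt{y_n}$. By \eqref{mp}, the corresponding scalar is $\sqrt{y_n}\,\um$. Apply Proposition \ref{p2} to $A^*$, conditionally on $V$. Since $w(V^*K)\le\|V\|w(K)$, replacing $\underline R$ by $\um$ costs in expectation, on $\Omega'$, at most
\[
Cn^{-1}\|V\|^2w(K)w(K')\le C\delta^2w(K)w(K').
\]
This produces the term $\gamma n^{-1/2}\bx^*VV^*\by$.

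\emph{Step 3: the linear terms.} By \eqref{three}, $\bx^*RUQ\by$ is an error of the form \eqref{err}. It remains to bound
\[
\mathcal T=\sup_{\bx\in K,\,\by\in K'}|\bx^*RVQ\by|.
\]
For a unit vector $\by$, Lemma \ref{basic}(b) and \eqref{qvar} give, on $\Omega'$,
\[
\E(|VQ\by|_\infty^4\mid V)\le Cn^{-2}[V]^4\le C\delta^4,\qquad
\E(|\one^*VQ\by|^2\mid V)\le C\delta^2n.
\]
So, for a suitable $C$, the closed convex set
\[
\mathcal C=\{\bv\in\C^n:|V\bv|_\infty\le C\delta,\ |\one^*V\bv|\le C\delta\sqrt n\}
\]
contains $Q\by$ with conditional probability at least $1/2$.

Let $\bx_k$ and $\by_l$ be the unit vectors given by Lemma \ref{chain}(a) for $K$ and $K'$, with weights $h_k=\sqrt{\log(k+1)}$. Write $Q\by_l=\bv_l'+\bv_l''$, where $\bv_l''$ is the nearest point of $\mathcal C$. Then
\begin{equation}\label{split}
\mathcal T\le C_0w(K')\Big(\sup_{\bx\in K}\|V^*R^*\bx\|\,\sup_l\frac{\|\bv_l'\|}{h_l}
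+w(K)\sup_{k,l}\frac{|\bx_k^*RV\bv_l''|}{h_kh_l}\Big).
\end{equation}
Lemma \ref{convex}, applied given $V$, shows that
\[
\big\|I_{\Omega'}\|\bv_l'\|\big\|_{\psi_2}\le CB/\sqrt n\le C\delta n^{-1/4}.
\]
Next, apply an independent uniform permutation to the rows of $V$, keeping $A$ fixed. This preserves the law of $(A,V)$ and does not change $\Omega'$, $\mathcal C$ or $\bv_l''$. Lemma \ref{perm}, applied given $(A,V)$, therefore yields
\[
\|I_{\Omega'}\bx_k^*RV\bv_l''\|_{\psi_2}\le C\delta.
\]
Since $h_k^2h_l^2\ge c_0\log((k+1)(l+1))$, union bounds show that on $\Omega'$ the suprema over $l$ and over $(k,l)$ in \eqref{split} have $L^2$ norms at most $C\delta n^{-1/4}$ and $C\delta$. The last bound in \eqref{three} and the Cauchy--Schwarz inequality finish the proof.
\end{proof}

\subsection{Sufficiency}

Let $\mathcal F$ be a class of functions that are supported in a fixed compact set and bounded in each $C^k$ norm. Integrate Propositions \ref{p2} and \ref{p3} by means of \eqref{hs}. For any $K,K'$ depending on $n$, with suprema over $K\times K'\times\mathcal F$, we obtain
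\begin{gather}
\big\|\sup|Y_n^A(\bx,\by,f)|\big\|_{L^2}\le C_0w(K)w(K'),\label{max}\\
\sup\Big|Y_n(\bx,\by,f)-Y_n^A(\bx,\by,f)-\frac{\ell_n(f)}{\sqrt n}\bx^*VV^*\by\Big|=o_P(1)\,\bar w(K)\bar w(K').\label{exp}
\end{gather}

Fix $\psi\in C_c^\infty(\mathbb R)$ that equals $1$ near $\mathcal S$ and whose support is disjoint from $D$. Put $f_z(\lambda)=\psi(\lambda)/(\lambda-z)$. With probability tending to one, $Y_n(\cdot,\cdot,z)=Y_n(\cdot,\cdot,f_z)$ for all $z\in D$. Other test functions are cut off in the same way. By \eqref{point} and \eqref{exp} for one-point sets, Proposition \ref{p1} holds for $Y_n$ as well. This uses neither (G) nor (L).

Under (G), condition (L) is equivalent to
\begin{equation}\label{L2}
\Lambda(K_n)\to0\quad\text{in probability}.
\end{equation}
Indeed, let $N(\bx)=n^{-1/4}\|(V-L)^*\bx\|$. For a unit vector $\bx$, this is a convex $1$-Lipschitz function of the independent variables $n^{-1/4}(V-L)_{ij}$, which are bounded by $1$. By \eqref{point} and the convex concentration inequality of Talagrand (1995), $\|N(\bx)\|_{\psi_2}\le C_0$ and $N(\bx)\to0$ in probability. Lemma \ref{chain}(d) gives $N(K_n)\to0$ in probability, which proves the equivalence.

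Now assume (G) and (L). Then $w(K_n)=O(1)$. By \eqref{exp} and \eqref{L2}, $Y_n-Y_n^A\to0$ in probability, uniformly on $K_n\times K_n\times\mathcal F$. Apply \eqref{max} to the pairs $(K_{n,\delta},K_n)$ and $(K_n,K_{n,\delta})$, and also to the class of functions $(f_z-f_{z'})/(z-z')$. This shows that $Y_n^A$ is asymptotically equicontinuous on the totally bounded space $T\times T\times D$. The same holds on $T\times T$ for each fixed $f$. Together with Proposition \ref{p1}, this proves the asserted weak convergence.

\subsection{Necessity}\label{nec}

We begin with two observations. First, for bounded vectors $\bx_n$ and $z\in D$,
\begin{equation}\label{nondeg}
Y_n(\bx_n,\bx_n,z)\to0\text{ in probability}\quad\Longrightarrow\quad\|\bx_n\|\to0.
\end{equation}
To see this, pass to a subsequence along which Proposition \ref{p1} applies. We have $\kappa\ge-2$ in the real case and $\kappa\ge-1$ in the complex case. So the limit has variance at least
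\[
\lim\|\bx_n\|^4\big(\operatorname{Var}_{F_y}f_z-|\ell(f_z)|^2\big).
\]
The bracket is the squared distance in $L^2(F_y)$ from $f_z$ to the affine functions, and so it is positive.

Second, $\ell(z)$ is analytic on the connected set $\C\setminus\mathcal S$ and is asymptotic to $-\sqrt y\,z^{-2}$ at infinity. As $D$ is infinite and compact, $\ell(z_0)\ne0$ for some $z_0\in D$. Taking $\bx=\by$ and $f=f_{z_0}$ in \eqref{max} and \eqref{exp}, and absorbing the term $o_P(1)\Lambda(K)^2$, we get
\begin{equation}\label{lam}
\Lambda(K)^2\le O_P(1)\big(M_n(K,K)+w(K)^2\big).
\end{equation}

\begin{proposition}\label{p4}
Let $K$ depend on $n$, with $w(K)=O(1)$, $\Lambda(K)=O_P(1)$ and $r(K)\to0$. If $M_n(K,\{\by_n\})\to0$ in probability for some unit vectors $\by_n$, then $w(K)\to0$. The same holds along subsequences.
\end{proposition}

\begin{proof}
By \eqref{point} and \eqref{exp}, $Y_n^A(\bx,\by_n,f_z)\to0$ in probability, uniformly on $K\times D$. These functions of $z$ are analytic off the support of $\psi$. Choose a bounded connected open set $\mathcal O$, with closure disjoint from this support, that contains $D$ and a circle surrounding the support. By \eqref{max}, the supremum over $K\times\mathcal O$ is $O_P(1)$.

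By Montel's theorem and the identity theorem, a uniformly bounded sequence of analytic functions on $\mathcal O$ that tends to $0$ on $D$ tends to $0$ uniformly on the circle. Hence the supremum over $K$ and the circle tends to $0$ in probability. Integrating against $z\,dz$, we get
\[
\sup_{\bx\in K}|Y_n^A(\bx,\by_n,\lambda\psi(\lambda))|\to0\quad\text{in probability}.
\]
Since $\|X-A\|=o_P(\sqrt n)$, the function $\psi$ equals $1$ on the spectrum of $AA^*/n$ with probability tending to one. Therefore
\[
J_n:=\sup_{\bx\in K}\sqrt n\,|\bx^*(AA^*/n-I)\by_n|\to0\quad\text{in probability}.
\]
By \eqref{norm}, $\|AA^*/n\|\le C_0$ outside an event of probability $n^{-10}$, and always $J_n\le C_0n^2$. So \eqref{max}, with a cutoff equal to $1$ on $[0,C_0]$, shows that $J_n$ is bounded in $L^2$. Thus $\E J_n\to0$, and Lemma \ref{lower} gives $w(K)\to0$.
\end{proof}

We can now prove Theorem \ref{t2}(a). Suppose that $M_n(K,K)/w(K)\to0$ in probability along a subsequence. By \eqref{nondeg}, $w(K)\to\infty$ along it, and by \eqref{lam}, $\Lambda(K)=O_P(w(K))$. Proposition \ref{p4} then applies to $K/w(K)$. This set has width $1$, a contradiction.

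Finally, suppose that $Y_n$ converges weakly in $\ell^\infty(T\times T\times D)$. Then $M_n(K_n,K_n)=O_P(1)$. Theorem \ref{t2}(a) gives $w(K_n)=O(1)$, and \eqref{lam} gives $\Lambda(K_n)=O_P(1)$. By Sudakov's minoration, $(T,\rho)$ is totally bounded.

The limit is Gaussian with covariance \eqref{cov}. Hence $Y_n$ is asymptotically equicontinuous for the $L^2$ semimetric of the limit [van der Vaart and Wellner (1996), Example 1.5.10]. In each of $t_1$ and $t_2$, this semimetric is at most $C_0\rho$. So for every sequence $\delta'_n\downarrow0$,
\[
M_n(K_{n,\delta'_n},K_n)\to0\quad\text{in probability}.
\]
By linearity and \eqref{nondeg}, $r(K_{n,\delta'_n})\to0$. Proposition \ref{p4} gives $w(K_{n,\delta'_n})\to0$, which proves (G).

By \eqref{exp}, uniformly in $t$,
\[
\ell_n(f_{z_0})\Lambda(\bx_n(t))^2=Y_n(t,t,z_0)-Y_n^A(t,t,f_{z_0})+o_P(1).
\]
The right-hand side is asymptotically $\rho$-equicontinuous, by the hypothesis and by (G) with \eqref{max}. The left-hand side tends to $0$ in probability for each $t$, by \eqref{point}. Total boundedness gives \eqref{L2}, and hence (L). This completes the proof of Theorem \ref{t1}.

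\section{Proofs of Theorem \ref{t2} and the corollaries}

\begin{proof}[Proof of Theorem \ref{t2}]
Part (a) was proved in Section \ref{nec}. For (b), let $A$ be the matrix of the variables $X_{ij}I(|X_{ij}|\le n^{1/4}/2)$, centered and normalized. It is standard and has bounded eighth moment. With probability tending to one, no entry is cut. The mean and variance change by $o(n^{-7/4})$ and $o(n^{-3/2})$. Hence $\|X-A\|=o_P(1)$, while $\sqrt n\|R^X-R\|\le\eta^{-2}\|X-A\|$. The second assertion of Proposition \ref{p2} and \eqref{hs} give \eqref{chevet}. Sharpness of the exponent is shown at the end of the next proof.
\end{proof}

Both corollaries use the following remark. Suppose that $\rP(|X_{11}|>n^{1/4})=O(n^{-1-\ep})$ for some $\ep>0$. By a union bound, with probability tending to one, every row and column of $L$ has at most $C_0$ nonzero entries. On that event,
\begin{equation}\label{rows}
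\Lambda_0(\bx)^2\le C_0^2\sum_i|x_i|^2\xi_i^2,\qquad \xi_i=n^{-1/4}\max_j|L_{ij}|.
\end{equation}
We write $N_u(\bx)=(\sum_i|x_i|^2\xi_i^2I(\xi_i\le u))^{1/2}$.

\begin{proof}[Proof of Corollary \ref{c1}]
Assume the tail bound and (G). Fix $b\ge1$ and let $u=b\sqrt{\log n}$. For large $n$,
\[
\rP(\max_i\xi_i>u)\le C_0b^{-8},\qquad\rP(\xi_i\ne0)\le C_0n^{-1}\log^4n.
\]
Hence
\[
\E\exp\{\xi_i^2I(\xi_i\le u)/(2b^2)\}\le1+\sqrt n\,\rP(\xi_i\ne0)\to1.
\]
So for unit vectors, $\|N_u(\bx)\|_{\psi_2}\le C_0b$ and $\E N_u(\bx)^2\to0$. Lemma \ref{chain}(d) gives $N_u(K_n)\to0$ in probability. Using \eqref{rows} and letting $b\to\infty$, we obtain (L).

If the tail bound fails, then $\limsup_nn^2\rP(|X_{11}|>bn^{1/4}\sqrt{\log n})=\infty$ for every fixed $b$. So there are $b_n\to\infty$ with
\[
\limsup_nn^2\rP(|X_{11}|>b_nn^{1/4}\sqrt{\log n})\ge1.
\]
Let $T=\mathbb N$ and $\alpha_n=1/(b_n\sqrt{\log n})$. Put $\bx_n(t)=\sqrt{1-\alpha_n^2}\,\be_1+\alpha_n\be_t$ for $2\le t\le p$, and $\bx_n(t)=\be_1$ otherwise. Then $w(K_n-\be_1)\to0$, so (G) holds. But
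\[
\Lambda_0(K_n)\ge\alpha_n\max_{i\ge2}\xi_i-\Lambda_0(\be_1)
\]
does not tend to $0$ in probability. Thus (L) fails and $Y_n$ does not converge.

For such a law, \eqref{chevet} must also fail. Otherwise $Y_n(t_1,t_2,z)-Y_n(\be_1,\be_1,z)$ would tend to $0$ uniformly for this family, and $Y_n$ would converge by the one-point case of Theorem \ref{t1}. There are such laws with finite moments of every order below $8$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
For a Lipschitz family, $\|\bx_n(s)-\bx_n(t)\|\to\rho(s,t)$ uniformly, and (G) follows from Dudley's entropy bound. So only (L) is at issue. Put $q=8d/(d+4)$, so that $2/q=1/4+1/d$.

\emph{Necessity.} Divide $T$ into $k^d$ equal cubes, where $k=\lfloor(p-1)^{1/d}\rfloor$. On the $i$th cube put
\[
\bx_n(t)=\be_1\cos\alpha(t)+\be_{i+1}\sin\alpha(t),
\]
where $\alpha(t)$ is the distance from $t$ to the boundary of that cube. These maps are $1$-Lipschitz, and $\bx_n(t)-\be_1\to0$ uniformly. At the centers of the cubes, (L) forces the largest entry in rows $2,\dots,k^d+1$ of $X$ to be $o_P(n^{2/q})$. Hence $n^2\rP(|X_{11}|>n^{2/q})\to0$, which is \eqref{tail}.

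For sufficiency, let $\bx^h(t)$ be the value of $\bx_n$ at the center of the dyadic cube of side $2^{-h}$ containing $t$, and let $\bx^h=0$ for $h<0$. Then $\|\bx_n(t)-\bx^h(t)\|\le C2^{-h}$. For $h\ge0$, the sequence $(\bx^g(t))_{g\le h}$ takes at most $2^{dh}$ values.

\emph{Sufficiency for $d\ge5$.} Here $4<q<d$, so \eqref{rows} applies. Fix $s\in(q,d)$ and $b>0$, and let $u=bn^{1/d}$. By \eqref{tail}, $\max_i\xi_i\le u$ with probability tending to one. For unit $\bx$, Jensen's inequality gives
\[
\E N_u(\bx)^s\le n^{1-s/4}\E|X_{11}|^sI(|X_{11}|\le bn^{2/q})\le Cb^{s-q}n^{s/d-1}.
\]
Sum over the increments $\bx^g-\bx^{g-1}$ up to a level $h$ with $2^h\asymp n^{1/d}$, and use $N_u\le u\|\cdot\|$ for the remainder:
\[
\E N_u(K_n)\le Cb^{1-q/s}n^{1/d-1/s}\sum_{g=0}^h2^{g(d/s-1)}+Cu2^{-h}\le C(b^{1-q/s}+b).
\]
Letting $b\downarrow0$ proves (L).

\emph{Sufficiency for $d\le4$.} At $d=4$ all scales of the chaining contribute equally. We show that only a few of them are active at any one point. With the notation of Proposition \ref{p3}, put
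\[
\sigma_i^2=n^{-1/2}\sum_j\mathsf d_j'|L_{ij}|^2.
\]
Then $\Lambda_0(\bx)^2\le\sum_i|x_i|^2\sigma_i^2$, and each $\sigma_i$ is $0$ or exceeds $1$. For $l\ge0$ let
\[
I_l=\{i:2^l\le\sigma_i<2^{l+1}\},\qquad\theta_l=\frac{16^l|I_l|}p,\qquad
u_l(\bx)=2^l\Big(\sum_{i\in I_l}|x_i|^2\Big)^{1/2}.
\]
We have $\Lambda_0^2\le4\sum_lu_l^2$, and $\theta:=\sum_l\theta_l\le[V]^4/(np)\to0$ in probability.

Condition on the unordered values of the $\sigma_i$. By exchangeability, for $k\ne l$,
\begin{equation}\label{exch}
\E u_l(\bx)^2=4^{-l}\theta_l\|\bx\|^2,\qquad
\E u_k(\bx)^2u_l(\by)^2\le2\cdot4^{-k-l}\theta_k\theta_l\|\bx\|^2\|\by\|^2.
\end{equation}
For an integer $a\ge0$, let $\bv_{l,a}(t)=\bx^{l+a}(t)-\bx^{l-2a}(t)$. Its norm is at most $C2^{2a-l}$, and
\begin{equation}\label{scales}
u_l(\bx_n(t))\le u_l(\bx^{l-2a}(t))+u_l(\bv_{l,a}(t))+C2^{-a}.
\end{equation}
Fix $a_0$. We exclude three events.

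The first is that $u_l(\bx^{l-2a}(t))>2^{-a}$ for some $a,l,t$. Summing increments and using \eqref{exch}, we get $\|\max_tu_l(\bx^h(t))\|_{L^2}\le C2^{h-l}\theta_l^{1/2}$. So this event has probability at most $C\sum_{a,l}4^{-a}\theta_l\le C\theta$.

The second is that, for some $a$, $t$ and $5a\le k<l$, both $u_k(\bv_{k,a}(t))$ and $u_l(\bv_{l,a}(t))$ exceed $2^{-a}$. The pair of vectors takes at most $16^{l+a}$ values. By \eqref{exch}, this event has probability at most
\[
C\sum_a\sum_{5a\le k<l}16^{l+a}\cdot16^a\cdot16^{a-k}\theta_k\cdot16^{a-l}\theta_l\le C\theta^2.
\]

The third is that $u_l(\bv_{l,a_0}(t))>2^{-a_0}$ for some $l,t$. Its probability is at most $C2^{10a_0}\theta$.

Outside these events, \eqref{scales} shows that for each $t$, all $u_l(\bx_n(t))$ are at most $C2^{-a_0}$, and for each $a$ at most $5a+1$ of them exceed $C2^{-a}$. So, with probability tending to one,
\[
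\Lambda_0(K_n)^2\le C\sum_{a\ge a_0}(a+1)4^{-a}.
\]
Letting $a_0\to\infty$ proves (L).
\end{proof}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}

We use the following consequence of Corollary 3.12 and Remark 3.13 of Bandeira and van Handel (2016). If a $p\times n$ matrix $M$ has independent centered entries, bounded by $B$ and of variance at most $s^2$, then
\begin{equation}\label{norm}
\rP(\|M\|>C_0s\sqrt n+t)\le C_0n\,e^{-c_0t^2/B^2}.
\end{equation}

\begin{lemma}\label{chain}
Let $K,K'\subset\C^p$ be bounded, and let $h_k=\sqrt{\log(k+1)}$.

{\rm(a)} There are unit vectors $\bx_k$, $k\ge1$, such that $K$ lies in the closed absolutely convex hull of the vectors $C_0w(K)\bx_k/h_k$.

{\rm(b)} If a random seminorm $N$ satisfies $\|N(\bx)\|_{\psi_2}\le\|\bx\|$ for all $\bx$, then $\|N(K)\|_{L^4}\le C_0w(K)$.

{\rm(c)} If a random sesquilinear form $Z$ satisfies $\|Z(\bx,\by)\|_{\psi_2}\le\|\bx\|\|\by\|$ for all $\bx,\by$, then
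\[
\Big\|\sup_{K\times K'}|Z|\Big\|_{L^2}\le C_0\big(w(K)r(K')+r(K)w(K')\big).
\]

{\rm(d)} Assume {\rm(G)}. If seminorms $N_n$ satisfy the hypothesis of {\rm(b)} and $N_n(\bx_n(t))\to0$ in probability for each $t$, then $N_n(K_n)\to0$ in probability.
\end{lemma}

\begin{proof}
Part (a) is the convex hull form of the majorizing measure theorem of Talagrand (1987). Part (b) follows from (a) by a union bound. In (c), the increments of $Z$ are subgaussian for the metric $r(K')\|\bx-\bx'\|+r(K)\|\by-\by'\|$. The majorizing measure theorem then bounds the oscillation of $Z$ in $L^2$ by a multiple of the width of $r(K')K\times r(K)K'$. For (d), take a finite $\delta$-net of $T$ and apply (b) to $K_{n,\delta}$.
\end{proof}

Let $H(u)=|u|^2e^{|u|}$, and note that $H(u_1+u_2+u_3)\le\sum_iH(3u_i)$. For a bounded real variable $\xi$, Jensen's inequality and $e^u\le1+u+H(u)$ give
\begin{equation}\label{mgf}
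\E_{j-1}\exp\{(\E_j-\E_{j-1})\xi\}\le\exp\{\E_{j-1}H(\xi)\}.
\end{equation}

\begin{lemma}\label{basic}
Let $A$ be a $B$-matrix, and let $\bx,\by$ be nonrandom unit vectors.

{\rm(a)} For a column $\ba$, write $\bx^*\ba\ba^*\by=\omega^\circ+\omega^d$ with $\omega^d=\sum_i\bar x_iy_i|a_i|^2$. Then $\|\bx^*\ba\|_{L^4}\le C_0$ and $\|\omega^\circ+\omega^d\|_{L^4}\le C_0B$. Moreover,
\[
\E H(\tau\omega^\circ)\le C_0\tau^2\ \text{ if }|\tau|\le\frac{c_0\log B}{B^2},\qquad
\E H(\tau\omega^d)\le C_0\tau^2\ \text{ if }|\tau|\le\frac1{B^2}.
\]

{\rm(b)} We have $\E|(Q\by)_j|^4\le Cn^{-2}$ and
\[
\rP(|Z(\bx,\by)|>t)\le4\exp\{-c\min(t^2,t\sqrt n/B^2)\}.
\]
The tail bound also holds with $R_j$ in place of $R$.

{\rm(c)} If $A$ is standard, then for $q\ge2$,
\begin{gather*}
\|\E R-m\|+\|\E R_j-m\|\le C/n,\qquad\|\E Q\|\le C/\sqrt n,\\
\E|G\by-m\by|_4^4\le C/n,\qquad \E^{(j)}|g_j-\tilde g_j|^4\le C/n^2,\\
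\big\||R_j\by-m\by|_\infty\big\|_{L^q}+\|\tilde g_j-\um\|_{L^q}\le C(q+\log n)/\sqrt n.
\end{gather*}
\end{lemma}

\begin{proof}
(a) The Burkholder and Minkowski inequalities give $\|\bx^*\ba\|_{L^4}\le C_0$. Applied twice, to the parts $i<k$ and $i>k$ of the double sum, they give $\|\omega^\circ\|_{L^4}\le C_0$. The claims on $\omega^d$ follow from $|\omega^d|\le B^2$ and $\|\omega^d\|_{L^2}\le C_0$. Next,
\begin{equation}\label{psi}
\E\exp(|a_1|^2B^{-2}\log B)\le e+B\,\rP(|a_1|^2>B^2/\log B)\le C_0.
\end{equation}
So $\bx^*\ba$ and $\ba^*\by$ have $\psi_2$ norm at most $C_0B/\sqrt{\log B}$, and $\|\omega^\circ\|_{\psi_1}\le C_0B^2/\log B$. The Cauchy--Schwarz inequality now bounds $\E H(\tau\omega^\circ)$.

(b) The first bound follows from \eqref{rank} and (a). Use \eqref{mart} and \eqref{mgf}, and apply (a) given $R_j$. We get $\E e^{\tau\Re Z}\le e^{C\tau^2}$ for $|\tau|\le c\sqrt n/B^2$, and the same for $\Im Z$. This gives the tail bound. The proof for $R_j$ is identical.

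(c) Let $\xi=n^{-1}(\ba_1^*R_1\ba_1-\tr R_1)$. Lemma 2.7 of Bai and Silverstein (1998) gives
\[
\E|\ba^*M\ba-\tr M|^4\le C_0\big((\E|a_1|^4\tr MM^*)^2+\E|a_1|^8\tr(MM^*)^2\big).
\]
Hence $\E^{(1)}|\xi|^4\le Cn^{-2}$. Since
\[
g_1-\tilde g_1=g_1\tilde g_1\xi=\tilde g_1^2\xi+g_1\tilde g_1^2\xi^2,
\]
the bound on $g_j-\tilde g_j$ follows. As $\E\tilde g_j\ba_j^*R_j\by=0$, we also get $|\E(Q\by)_j|\le C/n$, which bounds $\|\E Q\|$.

By \eqref{qf}, $\E^{(1)}\xi\,\bx^*\ba_1\ba_1^*R_1\by$ is at most $C/n$ in modulus, because $R_1\by\bx^*$ has rank one. The term with $\xi^2$ is at most $C/n$ by the Cauchy--Schwarz inequality. So the last identity in \eqref{rank} gives
\[
\|\zeta\E R+I+\E\tilde g_1R_1\|\le C/n.
\]
The first identity gives $\|\E R-\E R_1\|\le C/n$. Put $\hat m=p^{-1}\E\tr R_1$ and $\hat g=-(\zeta+y_n\hat m)^{-1}$. By (b), $\bx^*R_1\by$ and $p^{-1}\tr R_1$ have variance at most $C/n$. Expanding $\tilde g_1$ about $\hat g$ to second order, we obtain
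\[
\|(\zeta+\hat g)\E R_1+I\|\le C/n.
\]
Take the normalized trace and multiply by $\zeta+y_n\hat m$. By \eqref{mp}, the result is
\[
\big|y_n\zeta(\hat m-m)\big(\hat m-(y_nm)^{-1}\big)\big|\le C/n.
\]
The last factor equals $\hat m+(\zeta+\um)/y_n$, whose imaginary part has modulus at least $\eta/y_n$. Hence $|\hat m-m|\le C/n$. Since $|\zeta+\hat g|\ge\eta$, the bounds on $\E R_1$ and $\E R$ follow. The remaining bounds follow from these and (b), applied to coordinate vectors.
\end{proof}

\begin{lemma}\label{convex}
Let $A$ be a $B$-matrix, $\by$ a unit vector and $\varphi:\C^{p+n}\to\mathbb R$ convex and $1$-Lipschitz. Then $\Phi=\varphi(G\by)$ satisfies
\[
\operatorname{Var}\Phi\le CB^2/n,\qquad\|(\Phi-\E\Phi)_+\|_{L^q}\le CB\sqrt{q/n}\quad(q\ge2).
\]
In particular, if a closed convex set contains $Q\by$ with probability at least $1/2$, then the distance from $Q\by$ to this set has $\psi_2$ norm at most $CB/\sqrt n$.
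\end{lemma}

\begin{proof}
Let $G^{ij}$ and $\Phi^{ij}$ result from replacing $a_{ij}$ by an independent copy, and let $s_{ij}\le2B$ be the modulus of the change. Take a subgradient $\bh$ of $\varphi$ at $G\by$, so that $\|\bh\|\le1$. Put $\bu=G^*\bh$, $\bv=G\by$ and $j'=p+j$. By convexity and the second-order resolvent identity,
\begin{align*}
(\Phi-\Phi^{ij})_+&\le|\bh^*(G-G^{ij})\by|\\
&\le\frac{s_{ij}}{\sqrt n}(|u_iv_{j'}|+|u_{j'}v_i|)+\frac{Cs_{ij}^2}n(|u_i|+|u_{j'}|)(|v_i|+|v_{j'}|).
\end{align*}
Let $n\varrho$ be the largest squared norm of a row or column of $A$. Since $\|\bu\|,\|\bv\|\le C$,
\[
\mathcal V:=\sum_{i,j}\E\big((\Phi-\Phi^{ij})_+^2\mid A\big)\le CB^2n^{-1}(1+\varrho).
\]
Bernstein's inequality gives $\|\varrho\|_{L^q}\le C_0$ for $q\le n/B^2$. Now use the Efron--Stein inequality $\operatorname{Var}\Phi\le\E\mathcal V$ and its moment form
\[
\|(\Phi-\E\Phi)_+\|_{L^q}\le C_0\sqrt q\,\|\sqrt{\mathcal V}\|_{L^q}
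\]
[Boucheron et al.\ (2005), Theorem 2]. For $q>n/B^2$ the claim is trivial, since $\Phi$ varies by at most $2/\eta$. In the last assertion, the distance has median $0$, so the variance bound controls its mean.
\end{proof}

\begin{lemma}\label{perm}
If $\Pi$ is a uniform $p\times p$ permutation matrix and $\bu,\bv\in\C^p$, then
\[
\|\bu^*\Pi\bv\|_{\psi_2}\le C_0\|\bu\|\big(|\bv|_\infty+p^{-1/2}|\one^*\bv|\big).
\]
\end{lemma}

\begin{proof}
The mean is $(\bu^*\one)(\one^*\bv)/p$. Reveal the coordinates of $\Pi\bv$ in order of decreasing $|u_i|$. Two choices at position $i$ are coupled by a transposition with a later position, which changes the sum by at most $4|u_i||\bv|_\infty$. Now apply Azuma's inequality.
\end{proof}

\begin{lemma}\label{lower}
For a standard matrix $A$, a unit vector $\by$, a bounded set $K$ and large $n$,
\[
w(K)\le C_0\Big(r(K)+\E\sup_{\bx\in K}\sqrt n\,|\bx^*(AA^*/n-I)\by|\Big).
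\]
\end{lemma}

\begin{proof}
Write $\|\bv\|_K=\sup_{\bx\in K}|\bx^*\bv|$, and let $J$ be the bracket on the right. Let $A'$ be an independent copy of $A$. Let $\Phi(A,A')$ be $n^{-1/2}A{A'}^*$ with its diagonal deleted, applied to $\by$. The diagonal parts of $\sqrt n(AA^*/n-I)$ and $n^{-1/2}A{A'}^*$, applied to $\by$, have expected Euclidean norm at most $C_0$. Since $\E(a_{ij}\mid a_{ij}+a'_{ij})=(a_{ij}+a'_{ij})/2$,
\[
\Phi(A+A',A+A')=4\E\big(\Phi(A,A)\mid A+A'\big).
\]
Expanding the left-hand side and restoring the diagonals, we get
\begin{equation}\label{dec}
n^{-1/2}\,\E\Big\|\sum_j\big(\ba_j{\ba_j'}^*\by+\ba_j'\ba_j^*\by\big)\Big\|_K\le C_0J.
\end{equation}

The real or the imaginary part of ${\ba_j'}^*\by$ has variance at least $1/2$ and bounded fourth moment. Its mean absolute deviation from a median is therefore at least $c_0$. Let $\theta_j$ be the sign of this deviation, with ties randomized so that $\theta_j$ is symmetric. Then $\E(\ba_j'\mid\theta_j)=\theta_j\bh$, where $\bh=\E\theta_1\ba_1'$ satisfies $\|\bh\|\le1$ and $|\bh^*\by|\ge c_0$. Condition on $A$ and the signs in \eqref{dec}, and use Jensen's inequality. The vector $n^{-1/2}\bh\sum_j\theta_j\ba_j^*\by$ has expected norm at most $1$. Hence
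\[
\E\|\bv\|_K\le C_0J,\qquad\bv=n^{-1/2}\sum_j\theta_j\ba_j.
\]

Given the signs, the coordinates of $\bv$ are independent and centered. Let $\xi_i$ be i.i.d.\ real standard normal variables, and let $\xi_i'=\xi_iI(|\xi_i|\le2\sqrt{\log n})$. The Berry--Esseen theorem gives, conditionally,
\[
\rP(|v_i|>t)\ge\rP(|\xi_i|>\sqrt2\,t)-C_0n^{-1/2}.
\]
For large $n$ it follows that $\rP(|\xi_i'|>4t)\le2\rP(|v_i|>t)$ for all $t>0$, because the left-hand side vanishes for $t\ge\frac12\sqrt{\log n}$. For independent symmetric coefficients, tail domination up to a factor $2$ implies domination of expected norms up to the same factor [Ledoux and Talagrand (1991), Lemma 4.6]. With symmetrization and the contraction principle, this gives $\E\|\xi'\|_K\le C_0\E\|\bv\|_K$. Finally, $\E\|\xi-\xi'\|\le C_0$ and $w(K)\le\sqrt2\,\E\|\xi\|_K$.
\end{proof}

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

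Bai, Z. D., Liu, H. X. and Wong, W. K. (2011). Asymptotic properties of eigenmatrices of a large sample covariance matrix. \emph{Ann. Appl. Probab.} \textbf{21} 1994--2015.

Bai, Z. D., Miao, B. Q. and Pan, G. M. (2007). On asymptotics of eigenvectors of large sample covariance matrix. \emph{Ann. Probab.} \textbf{35} 1532--1572.

Bai, Z. D. and Silverstein, J. W. (1998). No eigenvalues outside the support of the limiting spectral distribution of large-dimensional sample covariance matrices. \emph{Ann. Probab.} \textbf{26} 316--345.

Bai, Z. D. and Silverstein, J. W. (2010). \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed. Springer.

Bandeira, A. S. and van Handel, R. (2016). Sharp nonasymptotic bounds on the norm of random matrices with independent entries. \emph{Ann. Probab.} \textbf{44} 2479--2506.

Bloemendal, A., Erd\H os, L., Knowles, A., Yau, H.-T. and Yin, J. (2014). Isotropic local laws for sample covariance and generalized Wigner matrices. \emph{Electron. J. Probab.} \textbf{19}, no.\ 33.

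Boucheron, S., Bousquet, O., Lugosi, G. and Massart, P. (2005). Moment inequalities for functions of independent random variables. \emph{Ann. Probab.} \textbf{33} 514--560.

Davies, E. B. (1995). \emph{Spectral Theory and Differential Operators}. Cambridge Univ. Press.

Knowles, A. and Yin, J. (2017). Anisotropic local laws for random matrices. \emph{Probab. Theory Related Fields} \textbf{169} 257--352.

Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.

Lee, J. O. and Yin, J. (2014). A necessary and sufficient condition for edge universality of Wigner matrices. \emph{Duke Math. J.} \textbf{163} 117--173.

Li, W., Li, Z. and Wang, Q. (2026). On eigenvector statistics of large-dimensional sample covariance matrices with applications. arXiv:2610.12928.

Ma, R. and Misiakiewicz, T. (2026). The anisotropic local law for sample covariance matrices under quadratic-form concentration. arXiv:2609.09440.

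Mendelson, S., Pajor, A. and Tomczak-Jaegermann, N. (2007). Reconstruction and subgaussian operators in asymptotic geometric analysis. \emph{Geom. Funct. Anal.} \textbf{17} 1248--1282.

Mendelson, S. and Paouris, G. (2012). On generic chaining and the smallest singular value of random matrices with heavy tails. \emph{J. Funct. Anal.} \textbf{262} 3775--3811.

Pan, G. M. and Zhou, W. (2008). Central limit theorem for signal-to-interference ratio of reduced rank linear receiver. \emph{Ann. Appl. Probab.} \textbf{18} 1232--1270.

Silverstein, J. W. (1990). Weak convergence of random functions defined by the eigenvectors of sample covariance matrices. \emph{Ann. Probab.} \textbf{18} 1174--1194.

Silverstein, J. W. (2020). Weak convergence of a collection of random functions defined by the eigenvectors of large dimensional random matrices. arXiv:2012.12950.

Stark, T. and D\"ornemann, N. (2026). Quantitative resolvent calculus for sample covariance matrices. arXiv:2610.33087.

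Talagrand, M. (1987). Regularity of Gaussian processes. \emph{Acta Math.} \textbf{159} 99--149.

Talagrand, M. (1995). Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. IH\'ES} \textbf{81} 73--205.

van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

Yang, F. (2020). Linear spectral statistics of eigenvectors of anisotropic sample covariance matrices. arXiv:2005.00999.
\par}

\end{document}
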